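\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,slashed}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Par}{\mathbb{P}}
\newcommand{\D}{\slashed{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cl}{\mathfrak{cl}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\ind}{index}
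\DeclareMathOperator{\Imag}{Im}

\title[The low energy spectrum of Jackiw--Rossi operators]{The low energy spectrum of Jackiw--Rossi operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nagy's theorem on the low energy spectrum of Jackiw--Rossi operators on complete surfaces. The zero modes of a vortex are counted without solving the model equation. The proof needs no curvature bound and allows any homogeneous leading term with an isolated zero. We also show that the accompanying index formula, originally stated for every coupling, can fail at small coupling on a noncompact surface.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Jackiw and Rossi \cite{JR} found that a fermion coupled to a rotationally symmetric vortex of winding number $k$ has $|k|$ zero modes, and Weinberg \cite{Wei} computed the corresponding index. In geometric terms, their operator is
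\[
	H_t = \D + t \cA_\Phi,
\]
where $\D$ is a Dirac operator on a surface, $t > 0$ is a coupling constant, and $\cA_\Phi$ is a conjugate linear map determined by a section $\Phi$ of a line bundle.

As $t \to \infty$, spinors of low energy concentrate at the zeros of $\Phi$. Taubes \cite[Section~7]{Tau} used this, with nondegenerate zeros, to prove the Riemann--Roch theorem; see also \cite[Lecture~5]{Wen}, and \cite{PR,Mar,Mar2} for higher dimensions. Rauch \cite{Rau} treated the degenerate models $z^p \bar z^q$. For complete surfaces and zeros of order at most $M$, Nagy \cite[Theorem~3.4]{Nag} showed that exactly $\sum_x |k(x)|$ eigenvalues remain bounded, where $k(x)$ is the winding number at the zero $x$. The rest of the spectrum escapes at least as fast as $t^{1/(M+1)}$.

\smallskip

The only earlier proof of this theorem that we know is that of \cite{Nag}. It first determines the kernel of a planar model, using exponential decay, a residue inequality, a Fredholm homotopy to Rauch's index computation, and a perturbation argument for the connection. It then flattens the metric, transplants the model solutions, and compares their span with the true eigenspaces.

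We reverse the order. A single weighted estimate localizes the spectrum, while the numbers $n^+$ and $n^-$ of model zero modes of each parity are still unknown. Two observations then determine these numbers.
\begin{enumerate}
	\item Two zero modes of opposite parity have a real potential that obeys the maximum principle. This forces $n^+ n^- = 0$.
	\item Two copies of any vortex fit on the sphere. Localizing there gives $2(n^+ - n^-) = 2k$. This is Taubes's argument read backwards.
\end{enumerate}
We use no result of \cite{Nag} or \cite{Rau}, and no index theorem on a noncompact space. Beyond basic elliptic and functional analysis, the only input is the dimension of the space of holomorphic sections of a line bundle on the Riemann sphere.

\smallskip

One clause of the original statement has to be corrected. The index formula is asserted in \cite{Nag} for all $t > 0$, and Example~\ref{ex:cylinder} shows that this is false on a flat cylinder. We prove the formula for all $t > 0$ on closed surfaces, and in general for all $t$ beyond the last value at which $H_t$ fails to be Fredholm. Every other assertion is proved as stated, under weaker hypotheses.

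\subsection*{Organization of the paper:}
Section~\ref{sec:operators} fixes notation and recalls two standard facts. Section~\ref{sec:model} contains the weighted estimate and the vanishing lemma on the plane. The main theorem, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:surfaces}. Section~\ref{sec:small} gives the counterexample at small coupling.

\section{Jackiw--Rossi operators on surfaces}
\label{sec:operators}

Let $S = S^+ \oplus S^-$ be the spinor bundle of a spin$^{\mathrm c}$ structure on a complete, oriented Riemannian surface $X$. Thus $S^\pm = \cL \Theta^{\pm 1}$, where $\cL$ is a Hermitian line bundle and $\Theta^2 = K_X$. Write $\cl$ for Clifford multiplication and $\Par$ for the parity operator, which is $\pm 1$ on $S^\pm$. Fix a unitary connection $\nabla$ for which $\cl$ is parallel, and let $\D$ be its Dirac operator.

Let $\Phi$ be a smooth section of $\cL^2 = S^+ \otimes S^-$. Contracting $\Phi$ with a spinor by means of the Hermitian metric defines a conjugate linear map $\cA_\Phi : S^\pm \to S^\mp$. For $t > 0$, the \emph{Jackiw--Rossi operator} is
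\[
	H_t = H_{\nabla, t\Phi} = \D + t \cA_\Phi,
\]
and $H_t^\pm$ is its restriction to sections of $S^\pm$. All inner products, dimensions, and indices are real unless we say otherwise, and $\| \cdot \|$ is the $L^2$ norm.

Let $z = x_1 + i x_2$ be a holomorphic coordinate on a disk, in which the metric is $\rho^{-2} |\rd z|^2$. Choose a unit section $e^+$ of $S^+$ and put $e^- = \rho^{-1} \cl(\rd x_1) e^+$. Every unit section of $\cL^2$ over the disk has the form $e^+ \otimes e^-$. In these frames $\Phi$ is a function, and
\begin{equation}\label{eq:local}
	H_t = \rho D_0 + b + t \Phi J, \qquad
	D_0 \begin{pmatrix} f \\ g \end{pmatrix} = \begin{pmatrix} -2 \partial_z g \\ 2 \partial_{\bar z} f \end{pmatrix}, \qquad
	J \begin{pmatrix} f \\ g \end{pmatrix} = \begin{pmatrix} \bar g \\ \bar f \end{pmatrix},
\end{equation}
where $b$ is a smooth matrix function independent of $t$. The operator $H_t$ is formally symmetric and anticommutes with $\Par$. For smooth real functions $\chi$ it satisfies
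\begin{equation}\label{eq:leibniz}
	H_t (\chi \Psi) = \chi H_t \Psi + \cl(\rd \chi) \Psi.
\end{equation}

\begin{remark}
In \cite{Nag}, $\Phi$ is regarded as a section of the dual bundle $\cL^{-2}$. We follow the local equation used there and measure winding numbers by the coefficient of $\bar f$ in \eqref{eq:local}. The conjugate convention changes only the overall sign of the index formula. A different normalization of $\D$ only rescales $t$ and the constants.
\end{remark}

The following facts are standard; cf.\ \cite[Theorem~II.5.7]{LM} and \cite[Section~2]{Mar}.

\begin{lemma}\label{lem:basic}
The operator $H_t$ is self-adjoint on $\cH_t = \{ \Psi \in L^2 \mid H_t \Psi \in L^2 \}$, and $C_c^\infty(S)$ is dense in $\cH_t$ for the graph norm. For $\Psi \in C_c^\infty(S)$,
\begin{equation}\label{eq:weitz}
	\Bigl| \, \| H_t \Psi \|^2 - \| \D \Psi \|^2 - t^2 \| \Phi \Psi \|^2 \Bigr| \leqslant 2 t \int_X |\nabla \Phi| \, |\Psi|^2 .
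\end{equation}
\end{lemma}

\begin{proof}
Elements of $\cH_t$ are locally in $L^2_1$, by elliptic regularity. Since $X$ is complete, there are $\eta_j \in C_c^\infty(X; [0,1])$ with $\eta_j \to 1$ pointwise and $\rd \eta_j \to 0$ uniformly. For $\Psi \in \cH_t$, \eqref{eq:leibniz} gives $\eta_j \Psi \to \Psi$ in the graph norm, and mollifying $\eta_j \Psi$ proves the density. So the minimal and maximal domains agree, and $H_t$ is self-adjoint.

By \eqref{eq:local}, $\cA_\Phi^2 = |\Phi|^2$, and $\cA_\Phi$ anticommutes with Clifford multiplication by a real covector, which has the form $(f, g) \mapsto (-\bar \xi g, \xi f)$ with $\xi \in \cx$. Hence, in an orthonormal coframe $(\theta^1, \theta^2)$,
\[
	H_t^2 = \D^2 + t^2 |\Phi|^2 + t \sum_{j=1}^2 \cl(\theta^j) \cA_{\nabla_j \Phi}.
\]
Applying this to $\Psi$ and pairing with $\Psi$ gives \eqref{eq:weitz}.
\end{proof}

\section{The model case}
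\label{sec:model}

Let $\phi$ be a polynomial in $z$ and $\bar z$ that is homogeneous of degree $m \geqslant 1$ and vanishes only at the origin. Let $k$ be its winding number around the origin. The associated Jackiw--Rossi operator on the Euclidean plane is
\[
	D_t = D_0 + t \phi J,
\]
with the domain given by Lemma~\ref{lem:basic}. Define the weight
\[
	w_t = t^{1/(m+1)} + t |z|^m .
\]

\begin{lemma}\label{lem:model}
The dimensions $n^\pm(\phi) = \dim \ker D_t^\pm$ are finite and independent of $t > 0$. There is a constant $C$, depending only on $\phi$, such that for $\psi$ in the domain of $D_t$,
\begin{align}
	\| w_t \psi \| &\leqslant C \| D_t \psi \| && \text{if } \psi \perp \ker D_t, \label{eq:gap} \\
	\| t |z|^{m+1} \psi \| &\leqslant C \| \psi \| && \text{if } \psi \in \ker D_t. \label{eq:moment}
\end{align}
\end{lemma}

\begin{proof}
Put $s = t^{1/(m+1)}$. In the coordinate $\zeta = s z$, the expressions $D_t$, $w_t$, and $t |z|^{m+1}$ become $s D_1$, $s w_1$, and $|\zeta|^{m+1}$. So we may take $t = 1$.

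By homogeneity, $|\phi|^2 - 2 |\rd \phi| \geqslant c w_1^2 - C$ for some $c, C > 0$. Also $\| D_0 \psi \| = \| \rd \psi \|$ for $\psi \in C_c^\infty$. Thus \eqref{eq:weitz} and density give
\begin{equation}\label{eq:apriori}
	\| \rd \psi \| + \| w_1 \psi \| \leqslant C \bigl( \| D_1 \psi \| + \| \psi \| \bigr)
\end{equation}
on the whole domain of $D_1$. Since $w_1 \to \infty$ at infinity, Rellich's theorem shows that this domain embeds compactly in $L^2$. So $D_1$ has discrete spectrum. In particular, its kernel is finite dimensional, and $\| \psi \| \leqslant C \| D_1 \psi \|$ for $\psi \perp \ker D_1$. Together with \eqref{eq:apriori}, this proves \eqref{eq:gap}.

Let $\psi \in \ker D_1$ and $j \in \{1, 2\}$. Then $\| x_j \psi \| \leqslant \| w_1 \psi \| \leqslant C \| \psi \|$, and $|D_1 (x_j \psi)| = |\psi|$ by \eqref{eq:leibniz}. So $x_j \psi$ lies in the domain of $D_1$, and \eqref{eq:apriori} gives $\| w_1 x_j \psi \| \leqslant C \| \psi \|$. This proves \eqref{eq:moment}.
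\end{proof}

We next use the weak maximum principle \cite[Theorem~3.1]{GT}: if $u$ is smooth on a closed disk and $\Delta u + v \cdot \nabla u = 0$ for a bounded vector field $v$, then $u$ attains its maximum and its minimum on the boundary. Here $\Delta = \partial_1^2 + \partial_2^2$. The principle applies whenever $|\Delta u| \leqslant C |\nabla u|$, since one can take $v = - (\Delta u) \nabla u / |\nabla u|^2$ where $\nabla u \neq 0$, and $v = 0$ elsewhere.

\begin{lemma}\label{lem:vanishing}
At least one of $n^+(\phi)$ and $n^-(\phi)$ is zero.
\end{lemma}

\begin{proof}
Let $f \in \ker D_1^+$ and $g \in \ker D_1^-$, so that
\[
	2 \partial_{\bar z} f = - \phi \bar f, \qquad 2 \partial_{\bar z} \bar g = \bar \phi g .
\]
These are elliptic systems with polynomial coefficients, so $f$ and $g$ are real analytic. The product $F = f \bar g = F_1 + i F_2$ is integrable, and $2 \partial_{\bar z} F = 2 i \Imag (\bar \phi f g)$. That is,
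\[
	\partial_1 F_1 - \partial_2 F_2 = 0, \qquad \partial_1 F_2 + \partial_2 F_1 = 2 \Imag (\bar \phi f g).
\]
By the first equation, $(F_2, F_1) = \nabla u$ for a real function $u$ on $\cx$. By the second, $|\Delta u| \leqslant 2 |\phi| \, |\nabla u|$. Hence, for every $R > 0$,
\[
	\max_{|z| \leqslant R} u - \min_{|z| \leqslant R} u = \max_{|z| = R} u - \min_{|z| = R} u \leqslant \int_{|z| = R} |F| \, |\rd z| .
\]
The left side is nondecreasing in $R$, while the right side is integrable over $R \in (0, \infty)$. So $u$ is constant and $f \bar g = 0$. By analyticity, $f = 0$ or $g = 0$.
\end{proof}

\begin{remark}
The function $u$ is the classical potential of a conjugate pair of generalized analytic functions; see \cite{Vek,GN}. Gontier and Van Den Bosch \cite[Section~5]{GV} use a closely related argument, with a potential and a maximum principle, to exclude zero modes of planar Dirac operators with a real mass term. On closed surfaces, the analogous vanishing result is the automatic transversality theorem of \cite{HLS}.
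\end{remark}

\section{The low energy spectrum on complete surfaces}
\label{sec:surfaces}

We return to the setting of Section~\ref{sec:operators} and write $\cZ_\Phi$ for the zero set of $\Phi$. Our hypotheses are numbered to match \cite{Nag}.
\begin{enumerate}
	\item[\textbf{A2:}] $\sup_X |\nabla \Phi| < \infty$.
	\item[\textbf{A3:}] $\Phi$ has finitely many zeros.
	\item[\textbf{A4:}] Outside a compact set, $|\Phi|$ has a positive lower bound.
	\item[\textbf{A5:}] Near each $x \in \cZ_\Phi$ there are a holomorphic coordinate $z$ centered at $x$, normalized by $\rho(0) = 1$, and a unit frame of $\cL^2$, in which
	\[
		\Phi = \phi_x + O \bigl( |z|^{m(x) + 1} \bigr).
	\]
	Here $\phi_x$ is a polynomial as in Section~\ref{sec:model}, of degree $m(x)$ and winding number $k(x)$.
\end{enumerate}

\begin{remark}
We omit Assumption \textbf{A1} of \cite{Nag}, which bounds the curvature. The model in \cite[Section~2]{Nag} is also required to have a dominant monomial, meaning that $|\phi - a z^p \bar z^q| < |a| |z|^m$ for $z \neq 0$, for some $a \in \cx$ and $p + q = m$. This excludes, for instance, $(z + \bar z / 2)^4$, and we do not need it. Finally, \textbf{A4} is phrased there using the least distance between two zeros. That formulation is equivalent to ours when there are at least two zeros, and ours expresses its stated purpose, to exclude decay at infinity, in all cases.
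\end{remark}

Let $M$ be the largest of the degrees $m(x)$, with $M = 0$ if there are no zeros, and put
\[
	\tau(t) = t^{1/(M+1)}, \qquad N^\pm = \sum_{x \in \cZ_\Phi} n^\pm(\phi_x).
\]
The next lemma follows the usual variational scheme of semiclassical analysis \cite{Wit,Sim}, as does \cite{Nag}. The weight in \eqref{eq:gap} absorbs the errors from the metric, the connection, and the remainder in \textbf{A5} all at once, with cutoffs that do not depend on $t$.

\begin{lemma}\label{lem:localization}
Assume \textbf{A2}--\textbf{A5}. There are $\cE, T > 0$ such that the following holds for $t > T$. The spectral subspace $\cK_t$ of $H_t$ for the interval $[-\cE, \cE]$ splits by parity as $\cK_t^+ \oplus \cK_t^-$, with $\dim \cK_t^\pm = N^\pm$, and
\begin{equation}\label{eq:high}
	\| H_t \Psi \| \geqslant \frac{\tau(t)}{\cE} \| \Psi \|
\end{equation}
for all $\Psi \in \cH_t \cap \cK_t^\perp$. Moreover, $H_t^\pm$ is Fredholm, of index $N^\pm - N^\mp$.
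\end{lemma}

\begin{proof}
Throughout, $t$ is large and constants do not depend on $t$. Fix disjoint closed coordinate disks around the zeros on which $\frac12 \leqslant \rho \leqslant 2$. On these disks the Euclidean and Riemannian $L^2$ norms agree up to a factor of $2$. On the disk around $x$, write $m = m(x)$, and let $D_{x,t}$ and $w_t$ be the model operator and the weight of $\phi_x$. Since $\rho^{-1} \Phi - \phi_x = O(|z|^{m+1})$, \eqref{eq:local} gives the pointwise bound
\begin{equation}\label{eq:error}
	\bigl| \rho^{-1} H_t \psi - D_{x,t} \psi \bigr| \leqslant C \bigl( 1 + t |z|^{m+1} \bigr) |\psi| .
\end{equation}

\smallskip
\emph{The lower bound.}
Suppose that $\psi \in L^2_1$ is supported in a smaller disk $|z| \leqslant r$ and is orthogonal to $\ker D_{x,t}$ in $L^2(\cx)$. On that disk, $1 + t |z|^{m+1} \leqslant (t^{-1/(m+1)} + r) w_t$. So \eqref{eq:gap} and \eqref{eq:error} give
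\[
	\| w_t \psi \| \leqslant C \| H_t \psi \| + C \bigl( t^{-1/(m+1)} + r \bigr) \| w_t \psi \|,
\]
with $C$ independent of $r$. Fix $r$ so that $C r \leqslant \frac14$ at every zero; later constants may depend on $r$. For large $t$ the last term can be absorbed. Since $w_t \geqslant \tau(t)$, we obtain
\begin{equation}\label{eq:piece}
	\tau(t) \| \psi \| \leqslant C \| H_t \psi \| .
\end{equation}

For each $x \in \cZ_\Phi$, choose a smooth function $\chi_x$ with values in $[0,1]$, supported in $|z| < r$ and equal to $1$ on $|z| \leqslant r/2$. Put $\chi_\infty = 1 - \sum_x \chi_x$ and
\[
	\cW_t = \bigl\{ \Psi \in \cH_t \bigm| \chi_x \Psi \perp \ker D_{x,t} \text{ in } L^2(\cx) \text{ for all } x \in \cZ_\Phi \bigr\}.
\]
Let $\Psi \in \cW_t$. Then \eqref{eq:piece} holds for each $\chi_x \Psi$. By \textbf{A4} and continuity, $|\Phi| \geqslant c > 0$ on the support of $\chi_\infty$. So \textbf{A2}, \eqref{eq:weitz}, and density give
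\[
	\| H_t (\chi_\infty \Psi) \|^2 \geqslant (c^2 t^2 - C t) \| \chi_\infty \Psi \|^2 .
\]
As $t \geqslant \tau(t)$, \eqref{eq:piece} holds for $\chi_\infty \Psi$ as well. Adding these inequalities and using \eqref{eq:leibniz}, we get $\tau(t) \| \Psi \| \leqslant C (\| H_t \Psi \| + \| \Psi \|)$. Hence, for large $t$,
\begin{equation}\label{eq:lower}
	\tau(t) \| \Psi \| \leqslant C_1 \| H_t \Psi \| \qquad \text{for all } \Psi \in \cW_t .
\end{equation}

\smallskip
\emph{The upper bound.}
Let $\psi \in \ker D_{x,t}$. By \eqref{eq:moment}, $\| (1 - \chi_x) \psi \| \leqslant C t^{-1} \| \psi \|$ in $L^2(\cx)$, so $\| \psi \| \leqslant 2 \| \chi_x \psi \|$ for large $t$. Since $|D_{x,t} (\chi_x \psi)| \leqslant C |\psi|$, \eqref{eq:error} and \eqref{eq:moment} give $\| H_t (\chi_x \psi) \| \leqslant C \| \psi \|$. The disks are disjoint, so the spaces
\[
	\cV_t^\pm = \bigoplus_{x \in \cZ_\Phi} \chi_x \ker D_{x,t}^\pm \subseteq \cH_t
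\]
have dimensions $N^\pm$, and
\begin{equation}\label{eq:upper}
	\| H_t \Psi \| \leqslant C_2 \| \Psi \| \qquad \text{for all } \Psi \in \cV_t^\pm .
\end{equation}

\smallskip
\emph{The count.}
Let $\cE = \max \{ C_1, C_2 \}$, and take $t$ so large that also $\tau(t) > \cE^2$. For $\cE \leqslant \mu < \tau(t) / \cE$, let $E_\mu \subseteq \cH_t$ be the spectral subspace of $H_t$ for $[-\mu, \mu]$. Since $\Par$ commutes with $H_t^2$, this subspace splits as $E_\mu^+ \oplus E_\mu^-$. By the spectral theorem, $\| H_t \Psi \| \leqslant \mu \| \Psi \|$ on $E_\mu$, while $\| H_t \Psi \| > \mu \| \Psi \|$ for nonzero $\Psi \in \cH_t \cap E_\mu^\perp$.

By \eqref{eq:lower}, $E_\mu^\pm \cap \cW_t = 0$. Membership in $\cW_t$ imposes $N^\pm$ linear conditions on a spinor of parity $\pm$, so $\dim E_\mu^\pm \leqslant N^\pm$. By \eqref{eq:upper}, the orthogonal projection $\cV_t^\pm \to E_\mu^\pm$ is injective, so $\dim E_\mu^\pm \geqslant N^\pm$. The nested spaces $E_\mu$ therefore all equal $E_\cE = \cK_t$, and letting $\mu \to \tau(t) / \cE$ gives \eqref{eq:high}.

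Finally, $H_t$ is self-adjoint on $\cK_t^\perp$, and is invertible there by \eqref{eq:high}. So $H_t^\pm$ is the direct sum of an isomorphism and a linear map $\cK_t^\pm \to \cK_t^\mp$. Its index is thus $N^\pm - N^\mp$.
\end{proof}

Applying the lemma on the sphere determines the unknown dimensions.

\begin{corollary}\label{cor:count}
If $\phi$ is as in Section~\ref{sec:model} and has winding number $k$, then $n^\pm(\phi) = \max \{ \pm k, 0 \}$.
\end{corollary}

\begin{proof}
Take $X = \cx \cup \{ \infty \}$ with the metric $(1 + |z|^2)^{-2} |\rd z|^2$, and $\cL = \cO(k)$ with its standard metric and connection. Then $\D^+$ is a constant multiple of the Dolbeault operator of $S^+ = \cO(k-1)$. Its complex index is
\[
	h^0 (\cO(k-1)) - h^0 (\cO(-k-1)) = \max \{ k, 0 \} - \max \{ -k, 0 \} = k .
\]
Bundle maps are compact from $L^2_1$ to $L^2$, so $H_t^+$ has real index $2k$ for every $\Phi$ and $t$.

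In the standard unit frames, a section of $\cL^2 = \cO(2k)$ is a pair of smooth functions on $\cx$ related by $\Phi_0(z) = (z / |z|)^{2k} \Phi_\infty(1/z)$. The functions
\[
	\phi(z) \qquad \text{and} \qquad (z / |z|)^{2k} \phi(1/z)
\]
have no zeros on $\cx \setminus \{0\}$, and both have winding number $k$. Hence there is a smooth $\Phi_0$, vanishing only at the origin, that equals the first for $|z| \leqslant \frac12$ and the second for $|z| \geqslant 2$. The resulting section has exactly two zeros, $0$ and $\infty$, and in the respective charts it equals $\phi$ near each of them. Lemma~\ref{lem:localization} now gives
\[
	2k = 2 n^+(\phi) - 2 n^-(\phi),
\]
and Lemma~\ref{lem:vanishing} finishes the proof.
\end{proof}

We can now deduce \cite[Theorem~3.4]{Nag}, with the range of $t$ in its last clause corrected.

\begin{theorem}\label{thm:main}
Assume \textbf{A2}--\textbf{A5}. There are $\cE, T > 0$, depending only on the Riemannian surface $X$ and on $(\cL, \nabla, \Phi)$, such that for every $t > T$ there is a subspace $\cK_t \subseteq \cH_t$ for which the following hold.
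\begin{enumerate}
	\item Both $H_t$ and $\Par$ preserve the decomposition $L^2(S) = \cK_t \oplus \cK_t^\perp$.
	\item $\dim_\rl \cK_t = \sum_{x \in \cZ_\Phi} |k(x)|$.
	\item $\| H_t \Psi \| \geqslant \cE^{-1} \tau(t) \| \Psi \|$ for $\Psi \in \cH_t \cap \cK_t^\perp$. Consequently, $\ker H_t \subseteq \cK_t$.
	\item $\| H_t \Psi \| \leqslant \cE \| \Psi \|$ for $\Psi \in \cK_t$.
\end{enumerate}
For $t > T$, the operators $H_t^\pm$ are Fredholm, and
\begin{equation}\label{eq:index}
	\ind_\rl H_t^\pm = \pm \sum_{x \in \cZ_\Phi} k(x).
\end{equation}
More generally, \eqref{eq:index} holds for every $t > 0$ such that $H_s$ is Fredholm for all $s \geqslant t$. In particular, it holds for all $t > 0$ if $X$ is closed, or if $|\nabla \Phi| / |\Phi|^2 \to 0$ at infinity.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:count}, $N^+ + N^- = \sum_x |k(x)|$ and $N^+ - N^- = \sum_x k(x)$. So Lemma~\ref{lem:localization} gives all the assertions for $t > T$.

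By \eqref{eq:weitz} and \textbf{A2}, for each $s > 0$ the graph norm of $H_s$ is equivalent on $C_c^\infty(S)$ to $\| \Psi \| + \| \D \Psi \| + \| \Phi \Psi \|$. Thus the $H_s$ have a common domain, on which they form a norm continuous family of bounded operators to $L^2$. If they are Fredholm for all $s \geqslant t$, then the index of $H_s^\pm$ is constant on $[t, \infty)$, and \eqref{eq:index} follows.

In the last two cases, fix $s > 0$. The function $s^2 |\Phi|^2 - 2 s |\nabla \Phi|$ has a positive lower bound outside a compact set $K$, where we take $K = X$ if $X$ is closed. So \eqref{eq:weitz} gives
\[
	\| \Psi \| \leqslant C \bigl( \| H_s \Psi \| + \| \Psi \|_{L^2(K)} \bigr).
\]
The restriction map $\cH_s \to L^2(K)$ is compact, so $H_s$ has finite dimensional kernel and closed range. Being self-adjoint, it is Fredholm.
\end{proof}

\section{The index at small coupling}
\label{sec:small}

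On a noncompact surface, \eqref{eq:index} can fail for small $t$, even when $H_t$ is Fredholm and all the hypotheses of \cite{Nag} hold.

\begin{example}\label{ex:cylinder}
Let $X = \cx / 2 \pi i \Z$ be the flat cylinder. Give the trivial spinor bundle the flat connection $\nabla = \rd + \frac{i}{2} \rd x_2$. Fourier series in $x_2$ show that
\[
	\D^2 = - \partial_1^2 - \bigl( \partial_2 + \tfrac{i}{2} \bigr)^2 \geqslant \tfrac14 .
\]
Let
\[
	\Phi = \frac{e^{2z} - 1}{1 + e^{2 x_1}} .
\]
Then $|\Phi| \leqslant 1$, $|\Phi| \to 1$ at both ends, and $\nabla \Phi$ is bounded. The zeros are $z_0 = 0$ and $z_0 = \pi i$, and near each of them $\Phi = (z - z_0) + O(|z - z_0|^2)$. So Assumptions \textbf{A1}--\textbf{A5} of \cite{Nag} hold, and $\sum_x k(x) = 2$. However,
\[
	\| H_t \Psi \| \geqslant \bigl( \tfrac12 - t \bigr) \| \Psi \| .
\]
For $0 < t < \frac12$, the self-adjoint operator $H_t$ is therefore invertible, and $H_t^\pm$ has index $0$ rather than $\pm 2$.
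\end{example}

\end{document}
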